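\documentclass[oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}(J)}

\begin{document}

\begin{center}
{\huge Spin-Glass Ground States on Trees\\[2mm] for General Coupling Distributions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract.} We study the zero-temperature spin glass on an arbitrary locally finite tree. For coupling distributions of linear growth at $0$, Bäumler showed that the ground state pair is unique exactly when the tree is recurrent. We allow every distribution that has $0$ in its support and no atom there. Uniqueness is then equivalent to vanishing of the maximal flow, and a first moment over cutsets locates the transition. A nonlinear form of recurrence characterizes uniqueness on all trees if and only if the distribution has positive increase at $0$, and ordinary recurrence does so if and only if it has linear growth. We also determine when the number of ground states is two, infinite, or finite and random. The last case occurs, which answers a question of Bäumler.

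\tableofcontents

\section{Introduction and Definitions}

Let $T=(V,E)$ be an infinite, locally finite tree whose edges carry i.i.d.\ {\sl couplings} $J_e$ with law $\nu$. A configuration $\sigma\in\{-1,+1\}^V$ is a {\sl ground state} of the Edwards--Anderson model \cite{EA} if
\begin{equation}\label{gs}
\sum_{(x,y)\in\partial B}J_{xy}\sigma_x\sigma_y\ge 0\qquad\text{for all finite }B\subset V,
\end{equation}
where $\partial B$ consists of the edges between $B$ and its complement. We write $\G$ for the set of ground states, and call $(x,y)$ {\sl unsatisfied} if $J_{xy}\sigma_x\sigma_y<0$. If no coupling vanishes, each subset of $E$ is the set of unsatisfied edges of exactly one pair $\pm\sigma$. The empty set gives the two {\sl natural} ground states. Put
\[
\kappa_e=|J_e|,\qquad F(t)=\P(\kappa_e\le t),\qquad \Phi(t)=\E[(t-\kappa_e)^+]=\int_0^tF(s)\,ds .
\]
We call $\nu$ {\sl admissible} if $F(0)=0$ and $F(t)>0$ for all $t>0$. This is assumed throughout. The other distributions are elementary and are treated at the end of Section \ref{s:complete}. We say that $\nu$ has {\sl linear growth} if $F(t)\asymp t$ as $t\to0$, and {\sl positive increase} (a term from \cite{BGT}) if
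\[
\limsup_{t\to0}\frac{F(\lambda t)}{F(t)}<1\qquad\text{for some }\lambda\in(0,1).
\]
Positive increase holds if $F(t)\asymp t^\alpha$ for any $\alpha>0$, and also for $F(t)=e^{-1/t}$. It fails if $F(t)=1/|\log t|$ near $0$.

Tessler \cite{Te} found uncountably many ground states on regular trees. The closest earlier work is that of Bäumler \cite{Ba}. For linear growth he proved that almost sure uniqueness, vanishing of the maximal flow with capacities $\kappa_e$, and recurrence of the simple random walk are equivalent, and that otherwise $|\G|=\infty$ a.s. (Arguin and Damron \cite{AD} had obtained the alternative ``two or infinity'' for the half-plane.) Bäumler suggested that the first equivalence extends to all admissible $\nu$, together with his almost sure construction of a further ground state. He also asked whether $|\G|$ can be random, or finite and larger than $2$, for an admissible $\nu$.

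Theorem \ref{main} proves the suggested equivalence and gives deterministic criteria in place of recurrence. In Section \ref{s:number} we show that the almost sure construction does not extend, and that both parts of the question have a positive answer. Our criteria leave one case undecided, namely the critical point for distributions without positive increase.

\medskip
Fix a root $0$ and orient the edges away from it. The level $|e|$ of $e=(x,y)$ is the distance from $0$ to $y$, and $E_n$ is the set of edges of level $n$. We write $g\preceq e$ if $g$ lies on the path from $0$ to $y$, and $g\prec e$ if moreover $g\ne e$. We write $e\to f$ if $f$ starts at $y$. The {\sl subtree above} $e$ consists of $y$ and its descendants and is rooted at $y$.

A {\sl cutset} is a finite set of edges that meets every ray from the root. A {\sl flow} is a map $\theta:E\to[0,\infty)$ with $\theta(e)=\sum_{e\to f}\theta(f)$, and its strength is $|\theta|=\sum_{e\in E_1}\theta(e)$. Let $M$ be the maximal strength of a flow with $\theta\le\kappa$. With $\kappa(A)=\sum_{e\in A}\kappa_e$, the Max-Flow Min-Cut Theorem \cite[Chapter 3]{LP} states that
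\begin{equation}\label{mfmc}
M=\inf\{\kappa(\Pi):\Pi\text{ cutset}\}.
\end{equation}

The {\sl energy} of a flow is
\[
\mathcal E(\theta)=\sum_{e\in E}\Phi(\theta(e)),
\]
and $T$ is {\sl $\nu$-recurrent} if every non-zero flow has infinite energy. The simple random walk is transient if and only if some non-zero flow has $\sum_e\theta(e)^2<\infty$ \cite{TL}. For linear growth, $\nu$-recurrence is therefore ordinary recurrence.

Finally, for $q>0$ let $\P_q$ be the measure under which the $\kappa_e$ are i.i.d.\ with $\P_q(\kappa_e>t)=(1-F(t))^q$, so that $\P_1=\P$. A random cutset $\Pi$ is {\sl adapted} if its levels are bounded by a constant and each event $\{e\in\Pi\}$ depends only on $(\kappa_g)_{g\preceq e}$. Set
\[
k_e=1\wedge\min_{g\preceq e}\kappa_g,\qquad
C(q)=\inf_{\Pi\text{ adapted}}\E_q\Big[\sum_{e\in\Pi}k_e\Big],\qquad
q_c=\sup\{q>0:C(q)>0\},
\]
with $\sup\emptyset=0$. Each term of this first moment involves the couplings along a single path only. The number $q_c$ plays the role that the branching number plays in Lyons' formula $p_c=1/\operatorname{br}T$ for percolation \cite{L90}.

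\section{The main theorem}

This section is devoted to the following result.

\begin{theorem}\label{main}
Let $\nu$ be admissible, and consider these statements about a tree $T$:

i) Almost surely, $\G$ consists of the two natural ground states.

ii) $M=0$ almost surely.

iii) $T$ is $\nu$-recurrent.

iv) $C(1)=0$.

\noindent
(a) Statements i) and ii) are equivalent. They hold if $q_c<1$ and fail if $q_c>1$.

\noindent
(b) If $\nu$ has positive increase, all four statements are equivalent.

\noindent
(c) If $\nu$ does not have positive increase, there is a tree for which iii) holds and i) fails. Moreover, no other function $\Psi\ge0$ in place of $\Phi$ makes i) and iii) equivalent for all trees.
\end{theorem}

For example, if $F(t)\asymp t^\alpha$, then uniqueness holds exactly when every non-zero flow satisfies $\sum_e\theta(e)^{1+\alpha}=\infty$. The case $\alpha=1$ is \cite[Theorem 2.1]{Ba}.

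Section \ref{s:gs} connects ground states with $M$. Sections \ref{s:energy} and \ref{s:adapted} compare $M$ with the energy and with $C(q)$. Section \ref{s:slow} constructs the tree for (c), and Section \ref{s:complete} assembles the proof.

\subsection{Ground States and Flows at Infinity}\label{s:gs}

Let $S_e$ be the maximal flow in the subtree above $e$. It is independent of $\kappa_e$, and with $X_e=\kappa_e\wedge S_e$ we have
\begin{equation}\label{rec}
S_e=\sum_{e\to f}X_f,\qquad M=\sum_{e\in E_1}X_e .
\end{equation}
As in \cite[Lemma 2.2]{Ba}, we use the flow that is available far from the root:
\[
L_e=\lim_{n\to\infty}\sum_{f\in E_n,\ f\succ e}X_f,\qquad L=\lim_{n\to\infty}\sum_{f\in E_n}X_f .
\]
These limits are nondecreasing and tail measurable, so we regard them as constants in $[0,\infty]$. They satisfy $L_e=\sum_{e\to f}L_f$ and $L=\sum_{e\in E_1}L_e$, and a.s.\ $S_e\le L_e$ and $M\le L$. All capacities are positive, so $S_e=0$ forces $X_f=0$ for every $f\succ e$. The same applies to $M$. Hence almost surely
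\begin{equation}\label{pos}
S_e>0\iff L_e>0,\qquad M>0\iff L>0 .
\end{equation}

Suppose that $L>0$. The edges with $L_e>0$ then form a subtree $T^+$ in which every edge has a child. If the part of $T^+$ above one of its edges $e$ were a single ray, $S_e$ would be at most the infimum of the capacities on that ray. This infimum is a.s.\ $0$, contradicting \eqref{pos}. So $T^+$ branches above each of its edges, and $|T^+\cap E_n|\to\infty$.

Whether an edge can be unsatisfied is decided by
\[
D_e=\inf\{\kappa(\partial B\setminus\{e\}): B\subset V\text{ finite},\ e\in\partial B\},
\]
which is also independent of $\kappa_e$.

\begin{lemma}\label{l:det}
Suppose that all couplings are non-zero.

i) If $e$ is unsatisfied in a ground state, then $\kappa_e\le D_e$.

ii) Let $e_1,e_2,\dots$ be a finite or infinite sequence of distinct edges with $\kappa_{e_i}+2\sum_{j>i}\kappa_{e_j}\le D_{e_i}$ for all $i$. Then every $U\subset\{e_1,e_2,\dots\}$ is the set of unsatisfied edges of a ground state.

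iii) We have $D_e\le S_e$. If $e$ and $f$ are incomparable for $\preceq$, then
\[
D_e\ge S_e\wedge X_f\wedge\min\{\kappa_g: g\prec e\text{ or }g\prec f\}.
\]
\end{lemma}

\begin{proof}
If $U$ is the set of unsatisfied edges, the sum in \eqref{gs} equals $\kappa(\partial B)-2\kappa(\partial B\cap U)$. This gives i). For ii) we may assume that $\partial B$ meets $U$. If $i$ is the least index with $e_i\in\partial B\cap U$, the sum is at least $\kappa_{e_i}+D_{e_i}-2\sum_{j\ge i}\kappa_{e_j}\ge0$.

For iii) write $e=(x,y)$. Given a cutset $\Pi$ of the subtree above $e$, let $B$ be the component of $y$ after deleting $\Pi\cup\{e\}$. It is finite by König's lemma, so $D_e\le\kappa(\Pi)$. Thus $D_e\le S_e$ by \eqref{mfmc}.

Conversely, let $B$ be finite with $e\in\partial B$. If $y\in B$, then $\partial B$ contains a cutset of the subtree above $e$. If $x\in B$, then $\partial B\setminus\{e\}$ contains an edge of the path from $x$ to $f$, with $f$ included, or a cutset of the subtree above $f$. The lower bound holds in each case.
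\end{proof}

\begin{lemma}\label{l:unique}
If $L=0$, then $|\G|=2$ a.s. If $L>0$, then $\P(|\G|>2m)>0$ for every $m\in\N$.
\end{lemma}

\begin{proof}
If $L=0$, then $D_e\le S_e=0<\kappa_e$ for all $e$, and Lemma \ref{l:det} i) applies. If $L>0$, choose $n$ and distinct edges $e_0,\dots,e_m\in T^+\cap E_n$. The variable
\[
Z=X_{e_0}\wedge\min_{1\le i\le m}S_{e_i}\wedge\min_{|g|<n}\kappa_g
\]
is a.s.\ positive and independent of $(\kappa_{e_1},\dots,\kappa_{e_m})$. With probability $\E[F(Z)^m]>0$ we thus have $\kappa_{e_i}\le Z\le D_{e_i}$ for $1\le i\le m$. By Lemma \ref{l:det} ii), each of these edges is then the only unsatisfied edge of a pair of ground states.
\end{proof}

\subsection{Maximal Flows and Energy}\label{s:energy}

The next theorem computes $L$. The use of Jensen's inequality in \eqref{rec} comes from Lyons, Pemantle and Peres \cite{LPP}, who treat exponential capacities. Pemantle and Peres \cite{PP} relate concave recursions with a power nonlinearity to $L^p$ capacities. For $F(t)\asymp t^\alpha$, their Corollary 3.5 could be used after the Jensen step to show that $\nu$-recurrence implies $M=0$.

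\begin{theorem}\label{t:energy}
Let $L^*=\sup\{|\theta|:\theta\text{ a flow with }\mathcal E(\theta)<\infty\}$. Then $L^*\le L$. Equality holds if $\nu$ has positive increase, and also whenever $L<\infty$.
\end{theorem}

\begin{proof}
If $\mathcal E(\theta)<\infty$, then $\sum_e(\theta(e)-\kappa_e)^+$ has finite mean and so converges a.s. A cutset $\Pi$ whose edges have level at least $n$ satisfies
\[
\kappa(\Pi)\ge\sum_{e\in\Pi}\theta(e)-\sum_{e\in\Pi}(\theta(e)-\kappa_e)^+\ge|\theta|-\sum_{|e|\ge n}(\theta(e)-\kappa_e)^+ .
\]
The infimum of the left side over such $\Pi$ is $\sum_{f\in E_n}X_f$. Letting $n\to\infty$ gives $L\ge|\theta|$.

For the converse fix $c>0$. Define $X_e^c$ and $S_e^c$ from the capacities $\kappa\wedge c$, and denote their means by $m_e\le c$ and $s_e=\sum_{e\to f}m_f$. By \eqref{mfmc} we have $X_e\wedge c\le X^c_e\le X_e$. So $\sum_{e\in E_n}m_e$ increases to a limit between $L\wedge c$ and $L$. Independence and the convexity of $\Phi$ give
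\[
s_e-m_e\ge\E[(S^c_e-\kappa_e)^+]=\E[\Phi(S^c_e)]\ge\Phi(s_e).
\]
Put $r_e=m_e/s_e\le1$, with $r_e=1$ if $s_e=0$. By convexity again,
\begin{equation}\label{loss}
\Phi(m_e)\le r_e\Phi(s_e)\le m_e(1-r_e)\le s_e-m_e .
\end{equation}
Fix $n$, and for $|e|\ge n$ define
\[
\pi_e=\prod_{g\prec e,\ |g|\ge n}r_g,\qquad\theta(e)=\pi_em_e .
\]
Then $\sum_{e\to f}\theta(f)=\pi_er_es_e=\theta(e)$, so $\theta$ extends to a flow on $T$ of strength $\sum_{e\in E_n}m_e$. As $n$ and $c$ are arbitrary, it remains to show that $\sum_{|e|\ge n}\Phi(\theta(e))<\infty$.

If $L<\infty$, this follows from \eqref{loss}, because $\sum_e(s_e-m_e)$ telescopes over the levels and is at most $L$.

Now let $\nu$ have positive increase. There are $\lambda\in(0,1)$, $\alpha\in(0,1]$ and $t_0>0$ with $F(\lambda t)\le\lambda^\alpha F(t)$ for $t\le t_0$. Iteration gives a constant $A$ such that
\begin{equation}\label{power}
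F(ut)\le Au^\alpha F(t)\qquad(0\le u\le1)
\end{equation}
for $t\le t_0$. Since $F(t_0)>0$, we can enlarge $A$ so that this holds for all $t\le c$. Integrating yields $\Phi(ut)\le Au^{1+\alpha}\Phi(t)$ in the same range. By \eqref{loss} and the inequality $\alpha(1-r)\le1-r^\alpha$,
\[
\Phi(\theta(e))\le A\,\theta(e)\pi_e^\alpha(1-r_e)\le\frac A\alpha\Big(\theta(e)\pi_e^\alpha-\sum_{e\to f}\theta(f)\pi_f^\alpha\Big).
\]
The right side telescopes, so $\sum_{|e|\ge n}\Phi(\theta(e))\le A|\theta|/\alpha$.
\end{proof}

Most of our examples have the following form. Given positive integers $d_j$ and $\ell_j$, the tree $T(d,\ell)$ is grown in stages. Stage $1$ attaches $d_1$ paths of $\ell_1$ edges to the root. Stage $j$ attaches $d_j$ paths of $\ell_j$ edges to every endpoint of stage $j-1$. Thus stage $j$ has $N_j=d_1\cdots d_j$ paths, and we set $N_0=1$.

\begin{corollary}\label{c:sym}
If $\nu$ has positive increase, then on $T(d,\ell)$
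\[
L=\sup\Big\{s\ge0:\sum_j\ell_jF(s/N_j)<\infty\Big\}.
\]
\end{corollary}

\begin{proof}
By convexity, the flow of strength $s$ that splits equally has the least energy, namely $\sum_j\ell_jN_j\Phi(s/N_j)$. Now use Theorem \ref{t:energy} and the bounds $(1-u)tF(ut)\le\Phi(t)\le tF(t)$ for $0<u<1$.
\end{proof}

In the same way, the simple random walk on $T(d,\ell)$ is transient if and only if $\sum_j\ell_j/N_j<\infty$.

\subsection{Maximal Flows and Adapted Cutsets}\label{s:adapted}

Here no regularity of $F$ is assumed. Let $M'$ be the maximal flow for the capacities $\kappa\wedge1$, so that $M\wedge1\le M'\le M$.

\begin{theorem}\label{t:adapted}
Let $q>1$ and $\delta=(q-1)\wedge1$. For every admissible $\nu$ and every tree,
\[
\frac\delta8\,C(q)\le\E[M']\le C(1).
\]
\end{theorem}

The upper bound is the argument of \cite[Lemma 3.1 and Theorem 3.2]{Ba}, where deterministic cutsets are used. The lower bound is a weighted second moment argument in the spirit of Lyons \cite{L92}. The weights come from an optimal stopping problem under $\P_q$, and the difference between $\P_q$ and $\P$ controls their variance.

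\begin{proof}
A flow with $\theta\le\kappa\wedge1$ satisfies $\theta(e)\le k_e$, because it is nonincreasing along paths. So $M'\le\sum_{e\in\Pi}k_e$ for every cutset $\Pi$, which proves the upper bound.

For the lower bound fix $n$, and keep only the edges on paths from $0$ to level $n$. Let $M_n$ be the minimum of $\sum_{e\in\Pi}(\kappa_e\wedge1)$ over the sets $\Pi$ that meet all these paths. Then $M_n\le|E_1|$ and $M_n\downarrow M'$, so it suffices to bound $\E[M_n]$ from below.

\medskip\noindent
{\sl Step 1: a stopping problem.} Working down from level $n$, define functions on $(0,1]$ by
\[
w_e(t)=\begin{cases}t,&|e|=n,\\ t\wedge\sum_{e\to f}v_f(t),&|e|<n,\end{cases}
\qquad v_e(t)=\E_q[w_e(t\wedge\kappa_e)] .
\]
They are positive and nondecreasing. Let $\Pi$ consist of the first edge with $w_e(k_e)=k_e$ on each path. This cutset is adapted.

Put $Y_e=k_e$ if $w_e(k_e)=k_e$, and $Y_e=\sum_{e\to f}Y_f$ otherwise. Backward induction gives $\E_q[Y_e\mid\kappa_g,\ g\preceq e]=w_e(k_e)$. Since $\sum_{e\in\Pi}k_e=\sum_{e\in E_1}Y_e$, we obtain
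\begin{equation}\label{cn}
c_n:=\sum_{e\in E_1}v_e(1)\ge C(q).
\end{equation}

From now on all expectations refer to $\P$. Fix $e$ and $t$, and let $Z=w_e(t\wedge\kappa_e)\in[0,t]$ and $p(z)=\P(Z>z)$. As $Z$ is a nondecreasing function of $\kappa_e$, we have $v_e(t)=\int_0^tp(z)^q\,dz$. Also $\delta p(1-p)\le p-p^q$. With an independent copy $Z'$ of $Z$ this gives
\begin{equation}\label{var}
\operatorname{Var}Z\le\frac t2\,\E|Z-Z'|=t\int_0^tp(1-p)\,dz\le\frac t\delta\big(\E[Z]-v_e(t)\big).
\end{equation}

\noindent
{\sl Step 2: weights that are conserved on average.} Let $\mathcal F_e$ be generated by $(\kappa_g)_{g\prec e}$, and put
\[
k_e^-=1\wedge\min_{g\prec e}\kappa_g,\qquad r_e=\frac{v_e(k_e^-)}{\E[w_e(k_e)\mid\mathcal F_e]}\in(0,1].
\]
Starting with $\pi_e=1$ on $E_1$, define recursively
\[
h_e=\pi_er_ew_e(k_e),\qquad \pi_f=\frac{h_e}{\sum_{e\to f'}v_{f'}(k_e)}\quad\text{for }e\to f .
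\]
Both $\pi_e$ and $r_e$ are $\mathcal F_e$-measurable, and $\pi_f\le\pi_er_e$ for $e\to f$. In particular $\pi_e\le1$ and $h_e\le k_e$. Write
\[
\bar h_e=\E[h_e\mid\mathcal F_e]=\pi_ev_e(k_e^-),\qquad\Delta_e=h_e-\bar h_e .
\]
By construction, $h_e=\sum_{e\to f}\bar h_f$ for $|e|<n$. From \eqref{var} with $t=k_e^-$ we get
\[
\frac{\delta}{k_e^-}\,\E[\Delta_e^2\mid\mathcal F_e]\le\pi_e^2r_e^2\,v_e(k_e^-)\Big(\frac1{r_e}-1\Big)\le\pi_e\bar h_e(1-r_e).
\]
Moreover $\E[\pi_er_e\bar h_e]=\E[\pi_er_eh_e]\ge\sum_{e\to f}\E[\pi_f\bar h_f]$, where the sum is empty for $|e|=n$. Taking expectations and telescoping, we find
\begin{equation}\label{sumvar}
\delta\sum_e\E\Big[\frac{\Delta_e^2}{k_e^-}\Big]\le\sum_{e\in E_1}\E[\pi_e\bar h_e]=c_n .
\end{equation}
Now define a random flow from $0$ to level $n$ by
\[
\Theta(e)=\sum_{f\in E_n,\ f\succeq e}h_f=h_e+\sum_{f\succ e}\Delta_f .
\]
Its strength has mean $c_n$.

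\medskip\noindent
{\sl Step 3: bounding the overflow.} Let $\hat k_e$ be the largest number of the form $2^{-i}$, $i\ge0$ an integer, that is at most $k_e$. Let $R$ consist of the edges of level $1$ and the edges at which $\hat k$ is smaller than at the parent edge. Put $K=2+2/\delta$.

In a set $\Pi$ that attains $M_n$, replace each edge $e$ by the last $g\preceq e$ in $R$. Then $\hat k_g=\hat k_e\le\kappa_e\wedge1$, and the resulting set $\Pi'\subset R$ still meets all paths to level $n$. Therefore
\begin{equation}\label{over}
KM_n\ge\sum_{g\in\Pi'}K\hat k_g\ge|\Theta|-\sum_{g\in R}\big(\Theta(g)-K\hat k_g\big)^+ .
\end{equation}
Since $h_g\le2\hat k_g$, and $(x-a)^+\le x^2/(4a)$ for $a>0$,
\[
\big(\Theta(g)-K\hat k_g\big)^+\le\frac{\delta}{8\hat k_g}\Big(\sum_{f\succ g}\Delta_f\Big)^2 .
\]
Given $(\kappa_{g'})_{g'\preceq g}$, the variables $\Delta_f$ with $f\succ g$ are orthogonal. Indeed, if $f\ne f'$ and $|f|\ge|f'|$, then $\Delta_{f'}$ does not depend on $\kappa_f$, while integrating $\Delta_f$ over $\kappa_f$ gives $0$. The conditioning also determines $\hat k_g$ and whether $g\in R$.

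For fixed $f$, the numbers $\hat k_g$ with $g\in R$ and $g\prec f$ are distinct powers of $2$ exceeding $k_f^-/2$. Their reciprocals thus sum to at most $4/k_f^-$. By \eqref{sumvar},
\[
\E\sum_{g\in R}\big(\Theta(g)-K\hat k_g\big)^+\le\frac\delta8\sum_f\E\Big[\Delta_f^2\sum_{g\in R,\ g\prec f}\frac1{\hat k_g}\Big]\le\frac{c_n}2 .
\]
Now \eqref{over} gives $\E[M_n]\ge c_n/(2K)$. The claim follows from \eqref{cn} and $K\le4/\delta$.
\end{proof}

\subsection{Distributions without positive increase}\label{s:slow}

Let $\mu(s)=\int_0^1(1-F(t))^s\,dt$. Under $\P_q$, the minimum of $1$ and of the capacities on a path of $\ell$ edges has mean $\mu(q\ell)$. The following lemma belongs to the Tauberian theory of dominated variation \cite[Chapter 2]{BGT}. We include a direct proof.

\begin{lemma}\label{l:mu}
If $\nu$ does not have positive increase, then $\inf_{\ell\ge1}\mu(q\ell)/\mu(\ell)=0$ for every $q\in(1,2]$, the infimum being over integers.
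\end{lemma}

\begin{proof}
Hölder's inequality gives $\mu(q\ell)\le\mu(\ell)^{2-q}\mu(2\ell)^{q-1}$, so it is enough to treat $q=2$. If the infimum is positive, there is $A$ with $\mu(j\ell)\ge j^{-A}\mu(\ell)$ for all $\ell$ and all $j=2,4,8,\dots$

Let $\lambda\in(0,1)$. By assumption there is $t\in(0,1)$ with $F(t)\le1/2$ and $F(\lambda t)\ge F(t)/2$. Take $\ell=\lceil2/F(t)\rceil$. Then $\mu(\ell)\ge t(1-F(t))^\ell\ge e^{-6}t$, and $(1-F(u))^\ell\le e^{-1}$ for $u\ge\lambda t$. Hence
\[
j^{-A}\mu(\ell)\le\mu(j\ell)\le\lambda t+e^{1-j}\mu(\ell)\le(e^6\lambda+e^{1-j})\mu(\ell).
\]
Divide by $\mu(\ell)$ and let $\lambda\to0$. This gives $j^{-A}\le e^{1-j}$, which is false for large $j$.
\end{proof}

\begin{theorem}\label{t:subdiv}
Suppose that $\nu$ does not have positive increase. There is a tree $T$ with $q_c=1$ and $M>0$ a.s., such that $M=0$ a.s.\ on the tree $\tilde T$ obtained by dividing every edge of $T$ into two.
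\end{theorem}

\begin{proof}
We take $T=T(d,\ell)$ with $d_j=\lceil8/\mu(\ell_j)\rceil\le9/\mu(\ell_j)$. Given $N_{j-1}$, Lemma \ref{l:mu} lets us choose $\ell_j$ so that
\[
N_j\,\mu\big((1+1/j)\ell_j\big)\le1/j .
\]
The last edges of stage $j$ form a cutset. So for $q>1$ we get $C(q)\le N_j\mu(q\ell_j)\to0$ on $T$. Likewise $\E[M']\le N_j\mu(2\ell_j)\to0$ on $\tilde T$.

To see that $M>0$ on $T$, fix $m$. Call an endpoint of stage $j\le m$ {\sl good} if a flow of strength $1$ can be sent from it to the end of stage $m$. The endpoints of stage $m$ are good, and the root counts as the endpoint of stage $0$.

Suppose that endpoints of stage $j$ are good with probability at least $1/2$. From an endpoint of stage $j-1$ one can send $Y=\sum_{i\le d_j}Y_i$. Here $Y_i$ is the minimum of $1$ and of the capacities on the $i$-th attached path if that path ends in a good vertex, and $Y_i=0$ otherwise. The $Y_i$ are independent and lie in $[0,1]$. So $y=\E[Y]\ge4$ and $\operatorname{Var}Y\le y$, whence $\P(Y<1)\le y/(y-1)^2<1/2$.

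By induction the root is good with probability at least $1/2$. Letting $m\to\infty$ gives $\P(M\ge1)\ge1/2$, so $M>0$ a.s.\ by \eqref{pos}. Finally $C(1)\ge\E[M']>0$, and hence $q_c=1$.
\end{proof}

\subsection{Completing the proof}\label{s:complete}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Lemma \ref{l:unique} and \eqref{pos}, both i) and ii) are equivalent to $L=0$. If $q_c<1$, then $C(1)=0$. If $q_c>1$, then $C(q)>0$ for some $q>1$. Theorem \ref{t:adapted} decides ii) in both cases.

(b) Theorem \ref{t:energy} shows that iii) is equivalent to $L=0$, and Theorem \ref{t:adapted} shows that iv) implies ii). Now assume iii), and let $\nu'$ be the law of $\kappa_e$ under $\P_{1/2}$. Its distribution function lies between $F/2$ and $F$. So $T$ is $\nu'$-recurrent, and $\nu'$ has positive increase by \eqref{power}. The maximal flow for $\nu'$ therefore vanishes. Theorem \ref{t:adapted}, applied to $\nu'$ with $q=2$, gives iv) for $\nu$.

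(c) Take $T$ and $\tilde T$ from Theorem \ref{t:subdiv}. Statement i) fails on $T$ and holds on $\tilde T$. The flows on the two trees correspond to each other, and passing to $\tilde T$ doubles $\sum_e\Psi(\theta(e))$. So no choice of $\Psi$ distinguishes the trees. On $\tilde T$ we have $L^*\le L=0$, so both are $\nu$-recurrent.
\end{proof}

Applying (a) to the law of $\kappa_e$ under $\P_q$ shows that $q_c$ is the exact threshold in this family: almost sure uniqueness holds for $q>q_c$ and fails for $q<q_c$.

For completeness we describe the distributions that are not admissible. If $F(0)>0$, infinitely many couplings vanish, and there are uncountably many ground states.

Otherwise the support of $\kappa_e$ has a minimum $a>0$. By Lemma \ref{l:det}, almost sure uniqueness means that $\P(\kappa_e\le D_e)=0$ for all $e$. Here $D_e$ is the smaller of the maximal flows from the two endpoints of $e$ in the components of $T\setminus\{e\}$. Such a flow is $0$ in a finite component and a.s.\ equals $a$ in a component with one end. With more ends it is at least $a$, and a.s.\ larger than $a$ if $F(a)=0$. So for $F(a)>0$, uniqueness holds a.s.\ exactly when $T$ has one end. For $F(a)=0$, it holds a.s.\ exactly when no edge has two or more ends on each side.

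\section{The size of $\G$ and the role of the coupling distribution}\label{s:number}

When statement i) of Theorem \ref{main} fails, we know so far only that further ground states exist with positive probability. Section \ref{s:count} counts them, and Section \ref{s:random} shows that this probability can be less than one. The last two subsections concern the limits of the criteria in Theorem \ref{main}.

\subsection{Three regimes}\label{s:count}

With the convention $F(\infty)=1$, define the constant
\[
\Sigma=\sum_{e\in E}F(L_e)\in[0,\infty].
\]
For positive increase, Theorem \ref{t:energy} identifies $L_e$ as the supremum of the strengths of finite-energy flows in the subtree above $e$.

\begin{theorem}\label{t:count}
For every admissible $\nu$ and every tree the following hold.

i) If $\Sigma=0$, then $|\G|=2$ a.s.

ii) If $0<\Sigma<\infty$, then $|\G|$ is a.s.\ finite, its law has unbounded support, and $\P(|\G|=2)\ge\prod_e(1-F(L_e))$.

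iii) If $\Sigma=\infty$, then $\G$ is a.s.\ infinite. If also $\nu$ has no atoms, $\G$ a.s.\ has the cardinality of the continuum.
\end{theorem}

\begin{proof}
We have $\Sigma=0$ if and only if $L=0$. By Lemma \ref{l:det}, an edge that is unsatisfied in some ground state has $\kappa_e\le L_e$. So i) and ii) follow from Lemma \ref{l:unique}, the Borel--Cantelli lemma and independence.

Let $\Sigma=\infty$ and $\epsilon>0$. Consider the event $A_\epsilon$ that $\kappa_e>S_e\wedge\epsilon$ for all $e$. On it, $X_f\wedge\epsilon=S_f\wedge\epsilon$ for all $f$. For nonnegative $x_i$, the number $\epsilon\wedge\sum_ix_i$ depends only on the values $x_i\wedge\epsilon$. By \eqref{rec}, the quantity $\epsilon\wedge\sum_{f\in E_n,\,f\succ e}X_f$ is therefore the same for all $n>|e|$. Hence $S_e\wedge\epsilon=L_e\wedge\epsilon$ a.s.\ on $A_\epsilon$, and
\[
\P(A_\epsilon)\le\prod_e\big(1-F(L_e\wedge\epsilon)\big)\le\prod_e\big(1-F(\epsilon)F(L_e)\big)=0 .
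\]
So there are a.s.\ edges $e$ with $\kappa_e\le S_e$ and $\kappa_e$ arbitrarily small.

Fix $n$ and two distinct edges $a,b\in T^+\cap E_n$. Take $e$ with $\kappa_e\le S_e$ and
\[
\kappa_e<X_a\wedge X_b\wedge\min_{|f|\le n}\kappa_f ,
\]
and let $g$ minimize $\kappa_g$ over $g\preceq e$. Following \eqref{rec} from $e$ down to $g$ shows that $S_g\ge\kappa_g$. Since $|g|>n$, the edge $g$ is incomparable with $a$ or with $b$. Lemma \ref{l:det} iii) now gives $\kappa_g\le D_g$. Thus there are edges with $\kappa_g\le D_g$ and $\kappa_g$ arbitrarily small. There are infinitely many of them, and each gives its own pair of ground states.

If $\nu$ has no atoms, then a.s.\ $\kappa_g\ne D_g$ for all $g$, by independence. We can then choose distinct edges $e_1,e_2,\dots$ successively with
\[
\kappa_{e_j}<D_{e_j},\qquad\kappa_{e_j}\le2^{-j}\min_{i<j}(D_{e_i}-\kappa_{e_i}).
\]
By Lemma \ref{l:det} ii), every subset of these edges gives a pair of ground states.
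\end{proof}

\subsection{When $|\G|$ is random}\label{s:random}

\begin{theorem}\label{t:random}
Consider the condition
\begin{equation}\label{Z}
\limsup_{t\to0}\frac{t\,F(\lambda t)}{F(t)}<\infty\qquad\text{for some }\lambda>1 .
\end{equation}
If it holds, then on every tree either $|\G|=2$ a.s.\ or $|\G|=\infty$ a.s. If it fails and $\nu$ has positive increase, then for every $\epsilon\in(0,1)$ there is a tree on which $|\G|$ is a.s.\ finite and $1-\epsilon\le\P(|\G|=2)<1$.
\end{theorem}

\begin{proof}
Assume \eqref{Z} and $0<\Sigma<\infty$. Only finitely many $L_e$ exceed any given positive number, so $(L_e)$ is a flow of strength $L\in(0,\infty)$. There is a constant $A$ such that
\[
\Phi(\lambda L_e)\le\lambda L_eF(\lambda L_e)\le A\,F(L_e)
\]
for all but finitely many $e$. The flow $(\lambda L_e)$ thus has finite energy, and Theorem \ref{t:energy} gives $\lambda L\le L$. This contradiction excludes case ii) of Theorem \ref{t:count}.

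Now suppose that \eqref{Z} fails and $\nu$ has positive increase. Put $\lambda_j=1+1/j$. Given $N_{j-1}$, choose $0<t_j\le1/(jN_{j-1})$ with $F(t_j)\le\epsilon2^{-j-2}t_jF(\lambda_jt_j)$, and let
\[
d_j=\lceil1/(t_jN_{j-1})\rceil,\qquad\ell_j=\lceil1/F(\lambda_jt_j)\rceil .
\]
Then $1\le N_jt_j\le\lambda_j$, and
\begin{equation}\label{small}
\sum_jN_j\ell_jF(1/N_j)\le\sum_j\frac{4F(t_j)}{t_jF(\lambda_jt_j)}\le\epsilon .
\end{equation}
For $s>1$ and large $j$ we have $s/N_j\ge\lambda_jt_j$, so $\ell_jF(s/N_j)\ge1$. Corollary \ref{c:sym} therefore gives $L=1$ on $T(d,\ell)$. By symmetry $L_e=1/N_j$ in stage $j$, and \eqref{small} says that $0<\Sigma\le\epsilon$. Apply Theorem \ref{t:count} ii).
\end{proof}

Condition \eqref{Z} holds if $F(t)\ge ct$ near $0$, which is the case covered in \cite{Ba}. It also holds whenever $F(t)\asymp t^\alpha$. If $F(t)=\exp(-|\log t|^\gamma)$ near $0$, with $\gamma>0$, the theorem shows that the alternative ``two or infinity'' is valid on all trees exactly for $\gamma\le2$.

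Here is an explicit example with a smooth density and degrees at most $3$. Take
\[
F(t)=e^{-1/t},\qquad d_j=2,\qquad\ell_j=\lceil4^{-j}e^{2^j}\rceil .
\]
The series $\sum_j\ell_je^{-2^j/s}$ converges exactly for $s\le1$. So $L=1$ and $\Sigma=\sum_j2^j\ell_je^{-2^j}<\infty$. The maximal flow is a.s.\ positive, yet with positive probability only the natural ground states exist. The number $|\G|$ is a.s.\ finite and takes arbitrarily large values with positive probability. This settles the first open problem of \cite[Section 4]{Ba}, and shows that \cite[Lemma 2.2]{Ba} does not extend to all admissible distributions.

\subsection{Recurrence and linear growth}

\begin{corollary}
An admissible $\nu$ has linear growth if and only if, on every tree, almost sure uniqueness of the ground state pair is equivalent to recurrence of the simple random walk.
\end{corollary}

\begin{proof}
Linear growth implies the equivalence by \cite{Ba}, or by Theorem \ref{main} (b). Conversely, assume the equivalence. Recurrence is not affected by dividing every edge into two, so $\nu$ has positive increase by Theorem \ref{t:subdiv}. We may thus use Corollary \ref{c:sym}.

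Suppose that $\limsup_{t\to0}F(t)/t=\infty$. Choose $t_j>0$ with $F(t_j)\ge2^jt_j$ such that $jt_j$ is decreasing and at most $1$. Let $N_j$ be the power of $2$ in $(1/(2jt_j),1/(jt_j)]$, and let $\ell_j=\lceil1/F(t_j)\rceil$. Then $\sum_j\ell_j/N_j\le\sum_j4j2^{-j}<\infty$, while $\sum_j\ell_jF(s/N_j)=\infty$ for all $s>0$. This is a transient tree with $L=0$.

Suppose that $\liminf_{t\to0}F(t)/t=0$. Choose decreasing $t_j\in(0,1]$ with $F(t_j)\le2^{-j}t_j$, and let $N_j=\ell_j$ be the power of $2$ in $[1/t_j,2/t_j)$. Then $\sum_j\ell_j/N_j=\infty$ and $\sum_j\ell_jF(1/N_j)<\infty$. This is a recurrent tree with $L\ge1$.

By Lemma \ref{l:unique}, both cases contradict the assumption. Hence $F(t)\asymp t$.
\end{proof}

\subsection{A critical tree with a unique pair of ground states}\label{s:critical}

The tree of Theorem \ref{t:subdiv} has $q_c=1$, $C(1)>0$ and $M>0$. One might hope that $C(1)>0$ always implies $M>0$, so that i) and iv) of Theorem \ref{main} would be equivalent for every $\nu$. This is false.

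\begin{theorem}
There are an admissible $\nu$ and a tree with $q_c=1$, $C(1)\ge1$ and $M=0$ a.s.
\end{theorem}

\begin{proof}
The capacities will take values $1=\epsilon_1>\epsilon_2>\dots$, with $\P(\kappa_e\ge\epsilon_j)=2^{-1/j}$. Let $H_j$ be the binary tree of depth $n_j$ with each edge replaced by a path of $j$ edges. Call an edge of $H_j$ {\sl open} if $\kappa_e\ge\epsilon_j$. Each of these paths is open with probability $1/2$, which gives a critical branching process.

Given $\epsilon_j$, we can therefore choose $n_j$ so that the root of $H_j$ has an open connection to some leaf with probability at most $\epsilon_j/j$. Then put
\[
b_j=2^{j+n_1+\dots+n_j},\qquad\epsilon_{j+1}=\epsilon_j/b_j .
\]
Build $T$ from $H_1$ by attaching $b_j$ copies of $H_{j+1}$ to every leaf of every copy of $H_j$.

Let $W_e$ be the indicator that all $g\preceq e$ are open, divided by the probability of this event. Let $\theta$ be the unit flow that splits equally. If $e$ lies on a path of generation $i$ in a copy of $H_j$, then
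\[
\theta(e)=\epsilon_j2^{-(n_1+\dots+n_{j-1}+i)},\qquad W_e\le2^{n_1+\dots+n_{j-1}+i} .
\]
Since $W_e>0$ implies $k_e\ge\epsilon_j$, we get $\theta(e)W_e\le k_e$. Along every ray, $W$ is a martingale of mean $1$, and the first visit to an adapted cutset $\Pi$ is a bounded stopping time. Averaging over a ray chosen according to $\theta$ gives $\E\sum_{e\in\Pi}\theta(e)W_e\ge1$. Hence $C(1)\ge1$.

Let $\epsilon_jy_j$ be the expected maximal flow from the root of a copy of $H_j$ to infinity through that copy. The expected maximal flow above one of its leaves is $b_j\epsilon_{j+1}y_{j+1}=\epsilon_jy_{j+1}$. On average one leaf has an open connection to the root of the copy, and a leaf without such a connection receives at most $\epsilon_{j+1}$. The total flow is at most $2$. With $\eta_j=2^{n_j}/b_j$, these facts give
\[
y_j\le2^{n_j}y_{j+1},\qquad y_j\le y_{j+1}+\eta_j,\qquad y_j\le2/j+\eta_j .
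\]
The third inequality shows that $y_j\to0$. The second then gives $y_m\le\sum_{j\ge m}\eta_j$, and the first yields
\[
y_1\le2^{n_1+\dots+n_{m-1}}\sum_{j\ge m}\eta_j\le2^{1-m}
\]
for all $m$. So $M=0$ a.s. By Theorem \ref{t:adapted}, $C(q)=0$ for all $q>1$, and therefore $q_c=1$.
\end{proof}

\section{Open problems}

For a distribution without positive increase, our results do not decide uniqueness on a $\nu$-recurrent tree with $q_c=1$ and $C(1)>0$. Sections \ref{s:slow} and \ref{s:critical} show that both answers occur there, and Theorem \ref{main} (c) excludes a criterion of the form $\sum_e\Psi(\theta(e))<\infty$. Is there a usable criterion of another kind for this case?

\medskip\noindent
Condition \eqref{Z} is sufficient for the alternative ``two or infinity'' for every admissible distribution, and necessary among those of positive increase. We do not know the exact condition for the remaining distributions.

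\medskip\noindent
The construction of uncountably many ground states in Theorem \ref{t:count} uses the absence of atoms. Can $\G$ be countably infinite for an admissible distribution with atoms?

\begin{thebibliography}{99}

\bibitem{AD} L.-P. Arguin and M. Damron. On the number of ground states of the Edwards--Anderson spin glass model. {\it Ann. Inst. Henri Poincaré Probab. Stat.} 50 (2014), 28--62.

\bibitem{Ba} J. Bäumler. Uniqueness and non-uniqueness for spin-glass ground states on trees. {\it Electron. J. Probab.} 24 (2019), no.~77, 1--17. arXiv:1812.02469.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. {\it Regular Variation}. Cambridge University Press, 1987.

\bibitem{EA} S. F. Edwards and P. W. Anderson. Theory of spin glasses. {\it J. Phys. F} 5 (1975), 965--974.

\bibitem{L90} R. Lyons. Random walks and percolation on trees. {\it Ann. Probab.} 18 (1990), 931--958.

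\bibitem{L92} R. Lyons. Random walks, capacity and percolation on trees. {\it Ann. Probab.} 20 (1992), 2043--2088.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Resistance bounds for first-passage percolation and maximum flow. {\it J. Combin. Theory Ser. A} 86 (1999), 158--168.

\bibitem{LP} R. Lyons and Y. Peres. {\it Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{TL} T. Lyons. A simple criterion for transience of a reversible Markov chain. {\it Ann. Probab.} 11 (1983), 393--402.

\bibitem{PP} R. Pemantle and Y. Peres. The critical Ising model on trees, concave recursions and nonlinear capacity. {\it Ann. Probab.} 38 (2010), 184--206.

\bibitem{Te} R. J. Tessler. Geometry and dynamics in zero temperature statistical mechanics models. arXiv:1008.5279, 2010.

\end{thebibliography}

\end{document}
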